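\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SP}{{\rm SP}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\title[Semiconcavity in domains with corners]{Optimal semiconcavity for Hamilton--Jacobi equations with oblique boundary conditions\\ in domains with corners}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hamilton--Jacobi equations, Semiconcavity, Skorokhod problem, Domains with corners, Harrison--Reiman condition}

\begin{abstract}
We determine when solutions of uniformly convex Hamilton--Jacobi equations with Neumann or oblique boundary conditions are semiconcave up to the corners of a piecewise smooth domain. For mechanical Hamiltonians with normal reflection, in any dimension, all solutions are semiconcave if and only if no dihedral angle is obtuse. Their second differences are then bounded above with the optimal power $3/2$. For general Hamiltonians and reflection fields, when at most two faces meet at a point, semiconcavity of all solutions is equivalent to the Harrison--Reiman condition. One further explicit inequality decides whether the power $3/2$ holds for all drifts. In smooth domains this power requires neither a splitting of the Hamiltonian nor a sign of the boundary data.
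\end{abstract}

\maketitle

\section{Introduction}

When the Hamiltonian is uniformly convex in the momentum, viscosity solutions of Hamilton--Jacobi equations are locally semiconcave at positive times. This one-sided bound survives the formation of shocks, and much of the theory of singularities and optimal feedback rests on it; see \cite{CS}.

Near a boundary the modulus of semiconcavity is in general no longer linear. For state constraints in smooth domains, second differences are bounded above by the power $3/2$ of the increment \cite{CCC,CCMW}, and this power is sharp \cite{ABC}. Mitake and Ni \cite{MN} obtained the same estimate for the Neumann condition $Du\cdot\nu=g$ in $C^2$ domains. They assume that the Hamiltonian splits into a tangential part and a normal part minimized at zero. Their estimate holds at points where $g\ge0$, and they leave open whether semiconcavity persists where $g<0$. Related one-sided bounds in convex domains appear in \cite{G}.

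Many reflected systems, such as queueing networks and ordered particles, live in domains with corners. Comparison principles in such domains go back to Dupuis and Ishii \cite{DI}, and optimal paths for quadratic costs in a quadrant were computed in \cite{ADH}. For the Neumann Laplacian on a polyhedron, second-order regularity is known to depend on the geometry of the corners \cite{ACH,EL}. We know of no earlier semiconcavity result at corners for the first-order reflected problem.

\medskip

We consider
\begin{equation}\label{eq:N}
\begin{cases}
u_t+H(x,Du)=0 &\text{in }\Omega\times(0,\infty),\\
\gamma_i(x)\cdot Du=g_i(x) &\text{on }F_i\times(0,\infty),\quad 1\le i\le N,\\
u(\cdot,0)=u_0 &\text{on }\ol\Omega.
\end{cases}
\end{equation}
Here $\Omega=\{\psi_1>0,\dots,\psi_N>0\}\subset\R^n$ is connected with compact boundary, $\psi_i\in C^2(\R^n)$, and $F_i:=\ol\Omega\cap\{\psi_i=0\}$. Put $I(x):=\{i\mid x\in F_i\}$. We suppose that the vectors $D\psi_i(x)$, $i\in I(x)$, are linearly independent, and write $\nu_i:=-D\psi_i/|D\psi_i|$. We call $x$ an \emph{edge point} if $|I(x)|=2$, and a \emph{vertex} if $|I(x)|\ge3$. Our standing hypotheses are the following.
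\begin{itemize}
\item[(A1)] $H\in C^2(\R^n\times\R^n)$ has finite $C^2$ norm on $\R^n\times B$ for every ball $B$, and $\alpha_0^{-1}\Id\le D^2_{pp}H\le\alpha_0\Id$ for some $\alpha_0\ge1$.
\item[(A2)] The functions $u_0,g_i,\gamma_i$ are Lipschitz continuous on $\R^n$, and $g_i,\gamma_i$ are bounded. Moreover, $\gamma_i\cdot\nu_i=1$ on $F_i$, and at each $x\in\partial\Omega$ all principal minors of $(\gamma_i\cdot\nu_j)_{i,j\in I(x)}$ are positive.
\end{itemize}
The condition on the minors is automatic for normal reflection, $\gamma_i=\nu_i$.

\begin{defn}
A continuous function $u$ with $u(\cdot,0)=u_0$ is a viscosity solution of \eqref{eq:N} if, for every $C^1$ function $\varphi$, one of the numbers
\[
\varphi_t+H(x,D\varphi),\qquad \gamma_i\cdot D\varphi-g_i\quad(i\in I(x))
\]
is nonpositive at each local maximum point $(x,t)\in\ol\Omega\times(0,\infty)$ of $u-\varphi$, and one of them is nonnegative at each local minimum point.
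\end{defn}

Let $L$ be the Legendre transform of $H$. Let $\SP(x)$ be the set of solutions $(\eta,v,l)$ of the Skorokhod problem: $\eta$ is an absolutely continuous curve in $\ol\Omega$ starting at $x$, the functions $v,l$ are integrable, and almost everywhere
\[
\dot\eta+\sum_i l_i\gamma_i(\eta)=v,\qquad l_i\ge0,\qquad l_i\psi_i(\eta)=0.
\]
By \emph{the solution} of \eqref{eq:N} we always mean the value function
\begin{equation}\label{vf}
u(x,t):=\inf_{\SP(x)}\Big\{\int_0^t\big(L(\eta,-v)+g(\eta)\cdot l\big)\,ds+u_0(\eta(t))\Big\}.
\end{equation}
It is a viscosity solution by the usual dynamic programming argument, cf.\ \cite[Theorem 5.1]{I}. For the uniqueness theory see \cite{L,I} in smooth domains and \cite{DI} in domains with corners. Only formula \eqref{vf} is used below.

We say that $u$ is \emph{semiconcave} if for each $\ep>0$ there is a modulus $\omega$ such that
\begin{equation}\label{sc}
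u(x+h,t+\sigma)+u(x-h,t-\sigma)-2u(x,t)\le(|h|+\sigma)\,\omega(|h|+\sigma)
\end{equation}
whenever $x,x\pm h\in\ol\Omega$, $t\ge\ep$ and $0\le\sigma\le t$. It is \emph{semiconcave with power $\beta$} if the right-hand side can be taken to be $C(|h|+\sigma)^\beta$.

\medskip

Three conditions at the corners enter our results. In each of them $(i,j)$ ranges over the ordered pairs of distinct elements of $I(x)$.
\begin{itemize}
\item[(A3)] At every $x\in\partial\Omega$, $\ \gamma_i\cdot\nu_j\le0$.
\item[(A4)] At every edge point $x$, for all $p\in\R^n$ and $\lambda>0$,
\begin{multline*}
\big(D_pH(x,p+\lambda\nu_i)-D_pH(x,p)\big)\cdot\nu_j\\
\le(\gamma_i\cdot\nu_j)\Big(\frac{H(x,p+\lambda\nu_i)-H(x,p)}{\lambda}-D_pH(x,p)\cdot\nu_i\Big).
\end{multline*}
\item[(A5)] At every vertex $x$, for all $p\in\R^n$,
\[
D^2_{pp}H(x,p)\nu_i\cdot\nu_j\le(\gamma_i\cdot\nu_j)\,D^2_{pp}H(x,p)\nu_i\cdot\nu_i.
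\]
\end{itemize}
Condition (A3) is that of Harrison and Reiman \cite{HR}: reflection at one face never pushes away from another. If $D^2_{pp}H=A(x)$, then (A4) says that the adjoint fields $2A\nu_i/(A\nu_i\cdot\nu_i)-\gamma_i$ also satisfy (A3). None of the three conditions involves $g$, and none changes when a linear function of $p$ is added to $H$.

\begin{thm}\label{thm:main}
Assume {\rm(A1)--(A5)}. For each $\ep>0$ there is a constant $C$ such that
\[
u(x+h,t+\sigma)+u(x-h,t-\sigma)-2u(x,t)\le C(|h|+\sigma)^{3/2}
\]
whenever $x,x\pm h\in\ol\Omega$, $t\ge\ep$ and $0\le\sigma\le t$. The constant depends on $u_0$ and $g$ only through $\|Du_0\|_{L^\infty}$ and $\|g\|_{W^{1,\infty}}$.
\end{thm}

\begin{thm}\label{thm:edge}
Assume {\rm(A1)--(A3)}. If $\Omega$ has no vertices, then $u$ is semiconcave.
\end{thm}

\begin{thm}\label{thm:sharp}
Assume {\rm(A1)} and {\rm(A2)}.
\begin{itemize}
\item[(i)] If {\rm(A3)} fails, then $u$ is not semiconcave for some $g$ and $u_0$.
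\item[(ii)] Theorem {\rm\ref{thm:edge}} does not extend to domains with vertices. It fails in the cube $(0,1)^3$ for normal reflection and a quadratic Hamiltonian.
\item[(iii)] If {\rm(A3)} holds and {\rm(A4)} fails, there are $b\in\R^n$, $g$ and $u_0$ such that the solution for $H(x,p)+b\cdot p$ is not semiconcave with any power $\beta>4/3$.
\end{itemize}
\end{thm}

Together these theorems give the following characterizations.

\begin{cor}\label{cor}
Assume {\rm(A1)} and {\rm(A2)}.
\begin{itemize}
\item[(i)] Suppose that $\Omega$ has no vertices, as is the case when $n=2$. Then $u$ is semiconcave for all $g,u_0$ if and only if {\rm(A3)} holds. It is semiconcave with power $3/2$ for all $g,u_0$ and all Hamiltonians $H+b\cdot p$ if and only if {\rm(A3)} and {\rm(A4)} hold.
\item[(ii)] Suppose that the reflection is conormal, that is, $\gamma_i$ is parallel to $D^2_{pp}H\,\nu_i$ on $F_i\times\R^n$. Then, in any dimension, $u$ is semiconcave for all $g,u_0$ if and only if {\rm(A3)} holds, and in that case it is semiconcave with power $3/2$.
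\end{itemize}
\end{cor}

Indeed, for conormal reflection the inequality in (A5) is an equality wherever two faces meet. Under (A3), integrating it along $p+\lambda\nu_i$ gives (A4).

Part (ii) covers $H=a(x)|p|^2+b(x)\cdot p+V(x)$ with $\gamma_i=\nu_i$. In that case (A3) means that \emph{all dihedral angles are at most $\pi/2$}. To illustrate (i), take $H=|p|^2/2$ at a planar corner of opening $\vartheta$. Let $\theta_i$ be the angle between $-\gamma_i$ and $-\nu_i$, counted positively towards the corner. Then (A3) reads $\vartheta-\theta_i\le\pi/2$, and (A4) reads $\vartheta+\theta_i\le\pi/2$.

In a $C^2$ domain, (A3)--(A5) are vacuous. Theorem \ref{thm:main} therefore answers the question of \cite{MN} about $g<0$, removes the splitting assumption, and allows oblique reflection. The power $3/2$ cannot be raised, by the example in \cite[Section 5]{MN}. Two matters are not settled here: the best modulus in Theorem \ref{thm:edge}, and the weakest condition that can replace (A5) when the reflection is not conormal.

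\medskip

The argument of \cite{MN} compares the reflected action with the unconstrained one. When reflection lowers the cost, these differ at first order in time, so we work with the reflected dynamics directly. We first show that the momentum of a minimizer is the sum of a Lipschitz function and a summable family of jumps. We then prove that every jump has a favorable sign. Finally, we start from a nearby point with almost the same control and let the Skorokhod map carry the perturbation. The main step is to show that the new trajectory hardly uses the faces on which reflection is expensive. The time scale $|h|^{1/2}$ for removing the perturbation is the one used in \cite{CCC,CCMW,MN}.

\bigskip
\noindent\textbf{Notation.} Inequalities and maxima of vectors are taken componentwise, and $y_I$ is the restriction of $y$ to an index set $I$. We write $(a)_-:=\max\{-a,0\}$. The letter $C$ denotes large constants that depend only on the data.

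\bigskip
\noindent\textbf{Organization.} Section \ref{sec:reg} describes the momentum of a minimizer. Theorems \ref{thm:main} and \ref{thm:edge} are proved in Sections \ref{sec:frac} and \ref{sec:edge}. Section \ref{sec:ex} contains the examples for Theorem \ref{thm:sharp}(i) and (ii), and Section \ref{sec:opt} treats part (iii).

\section{Regularity of minimizing trajectories}\label{sec:reg}

Minimizers of \eqref{vf} need not be $C^1$; see \cite[Section 4]{MN}. Their momentum $p(s):=D_vL(\eta(s),-v(s))$ nevertheless has a simple structure, however complicated the set of contact times may be.

\begin{prop}\label{prop:sbv}
Assume {\rm(A1)--(A3)}. For every minimizer of \eqref{vf}, $p$ agrees almost everywhere with the sum of a $C$-Lipschitz function and a pure jump function. The jumps in any time interval of length one have total size at most $C$.
\end{prop}

\begin{lemma}\label{lem:basic}
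Assume {\rm(A1)} and {\rm(A2)}. Then \eqref{vf} has minimizers, and $u$ is Lipschitz continuous. Along each minimizer, $|\dot\eta|+|v|+|l|\le C$ and $H(\eta,p)$ equals a constant $E$, almost everywhere.
\end{lemma}

\begin{proof}
At almost every time we have $\dot\eta\cdot\nu_j=0$ for all $j\in I(\eta)$. By (A2) and compactness, $|l|+|\dot\eta|\le C|v|$. The integrand in \eqref{vf} is thus at least $|v|^2/C-C$. The constraints are stable under uniform convergence of $\eta$ and weak $L^2$ convergence of $(v,l)$, so the direct method gives a minimizer. Comparison with the constant curve shows that $\int_0^t|v|^2\,ds\le Ct$.

Make a change of time with derivative $\lambda=1+\ep\varphi$, where $\varphi$ is bounded and has mean zero. The integrand becomes $\lambda L(\eta,-v/\lambda)+g(\eta)\cdot l$. Differentiation at $\ep=0$ gives $\int\varphi H(\eta,p)\,ds=0$, so $H(\eta,p)$ is constant. The constant is bounded, because $|v|\le C$ on a set of positive measure. Hence $|v|\le C$ almost everywhere.

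Resting for a short time, or stopping a minimizer early, shows that $u$ is Lipschitz in $t$. Two points $x,y\in\ol\Omega$ can be joined in $\ol\Omega$ by a curve of length at most $C|x-y|$. Following it at unit speed with $l=0$ gives the bound in $x$.
\end{proof}

We now flatten the faces. Near a boundary point, renumber the faces through it as $1,\dots,m$. Choose a $C^2$ chart $\Phi$ whose first components are $\psi_1,\dots,\psi_m$. With $\kappa_i:=-D\psi_i\cdot\gamma_i>0$, set
\begin{gather*}
\Gamma_i(\Phi(x)):=-\kappa_i^{-1}D\Phi(x)\gamma_i(x),\qquad
K(\Phi(x),q):=H(x,-D\Phi(x)^Tq).
\end{gather*}
Replace $\eta,v,l_i,g_i$ by $\Phi(\eta),\,D\Phi\,v,\,\kappa_il_i,\,g_i/\kappa_i$, keeping the old names. Finitely many charts cover $\partial\Omega$. Away from $\partial\Omega$ we take $\Phi=\Id$ and $m=0$.

Let $\Gamma$ be the $n\times m$ matrix with columns $\Gamma_i$, so that $\Gamma_{ii}=1$. Let $\cL$ be the Legendre transform of $K$. We call a pair $(\eta,l)$ \emph{admissible} if $\dot\eta$ and $l$ are bounded and
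\[
\eta_i\ge0,\qquad l_i\ge0,\qquad \eta_il_i=0\qquad(1\le i\le m).
\]
Its control and its action are
\[
v=\dot\eta-\Gamma(\eta)l,\qquad \cA(\eta,l)=\int\big(\cL(\eta,v)+g(\eta)\cdot l\big)\,ds.
\]
The functions $\Gamma,g,\cL,D_v\cL,K,D_qK$ are Lipschitz continuous for bounded $v$ and $q$. The matrix $D^2_{qq}K$ is bounded and uniformly positive. We denote by $C_0$ a bound for the speed of minimizers in these coordinates.

For a point $z$, put $R(z):=(\Gamma_{ji}(z))_{j,i\in I(z)}$. This matrix is diagonally similar to $(\gamma_i\cdot\nu_j)_{j,i}$. Under (A3) we have $R(z)=\Id-P$ with $P\ge0$. For such a matrix, positivity of the principal minors means that $P$ has spectral radius less than one \cite[Chapter 6]{BP}. Hence \emph{every principal submatrix of $R(z)$ has a nonnegative inverse}. We shrink the charts so that $|\Gamma_{ji}|\le\bar P_{ji}$ for distinct $i,j\le m$, where $\bar P\ge0$ is a constant matrix of spectral radius less than one.

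With subscripts on $K$ denoting derivatives in $q$, (A4) and (A5) become
\begin{gather}
K_j(z,q+\lambda e_i)-K_j(z,q)\le R_{ji}(z)\Big(\frac{K(z,q+\lambda e_i)-K(z,q)}{\lambda}-K_i(z,q)\Big),\label{E}\\
K_{ji}(z,q)\le R_{ji}(z)K_{ii}(z,q).\label{V}
\end{gather}

For the rest of this section we assume (A3). The next lemma is essentially due to Harrison and Reiman \cite{HR,R}.

\begin{lemma}\label{lem:SP}
Let $R(s)$ be a $C$-Lipschitz square matrix with unit diagonal and $|R_{ij}|\le\bar P_{ij}$ for $i\ne j$. There is $T_0>0$ with the following property. For every Lipschitz input $y$ on $[0,T_0]$ with $y(0)\ge0$, there is a unique admissible pair with $\eta=y+\int_0^\cdot Rl$. It satisfies $\|l\|_\infty\le C\|\dot y\|_\infty$, and $Y:=\int_0^\cdot l$ is a Lipschitz function of $y$ in the supremum norm.

If $R=\Id-P$ is constant and $P\ge0$, then $Y\le Y'$ for every nondecreasing $Y'\ge0$ with $y+RY'\ge0$.
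\end{lemma}

\begin{proof}
By the one-dimensional reflection formula, the solutions are the fixed points of
\[
(\mathcal TY)_i(s):=\max_{s'\le s}\Big(y_i(s')+\sum_{j\ne i}\int_0^{s'}R_{ij}\,dY_j\Big)_-.
\]
Let $\omega:=(\Id-\bar P)^{-1}\mathbf1$. The map $\mathcal T$ preserves the set $\{0\le\dot Y\le\|\dot y\|_\infty\omega\}$. Integration by parts shows that, for small $T_0$, it is a contraction in the norm $\max_i\|Y_i\|_\infty/\omega_i$. This proves the first part. In the constant case $\mathcal T$ is monotone and $\mathcal TY'\le Y'$, so iteration from $0$ gives $Y\le Y'$.
\end{proof}

Fix a minimizer and a time interval $[a,b]$ of length at most $T_0$. We take $T_0$ so small that the minimizer stays well inside one chart. Define
\[
q:=D_v\cL(\eta,v),\qquad c:=g(\eta)-\Gamma(\eta)^Tq.
\]
Thus $p=-D\Phi^Tq$, and $c_i$ is the marginal cost of reflection at the $i$-th face.

For another admissible pair $(\tilde\eta,\tilde l)$, write
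\[
\delta\eta:=\tilde\eta-\eta,\qquad\delta l:=\tilde l-l,\qquad\delta Y:=\int_a^\cdot\delta l,\qquad\zeta:=\delta\dot\eta-\Gamma(\eta)\delta l.
\]
All pairs below are uniformly bounded. The new control is $v+\zeta+O(|\delta\eta|)$, so Taylor's formula gives
\begin{equation}\label{expand}
\begin{split}
\cA(\tilde\eta,\tilde l)-\cA(\eta,l)
&\le\int_a^b\big(q\cdot\zeta+g(\eta)\cdot\delta l+C|\zeta|^2+C|\delta\eta|\big)\,ds\\
&=\int_a^b\big(q\cdot\delta\dot\eta+c\cdot\delta l+C|\zeta|^2+C|\delta\eta|\big)\,ds.
\end{split}
\end{equation}
By dynamic programming and the Lipschitz continuity of $u$,
\begin{equation}\label{opt}
\cA(\tilde\eta,\tilde l)-\cA(\eta,l)\ge-C|\delta\eta(b)|\qquad\text{if }\delta\eta(a)=0.
\end{equation}

Our competitors will mostly solve
\begin{equation}\label{pert}
\delta\dot\eta=w+G\,\delta l
\end{equation}
for a prescribed $w$, where $G$ is $\Gamma(\eta(s))$ or a constant matrix $\Gamma(z)$. Lemma \ref{lem:SP} provides such a pair when applied to the constrained components of the input $\eta-\int Gl+\delta\eta(a)+\int w$. When $G=\Gamma(z)$, only the faces in $I(z)$ are within reach, and we disregard the others. In this section $\delta\eta(a)=0$.

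\begin{lemma}\label{lem:bv}
We have $c_il_i=0$ almost everywhere. Each $q_k$ is $C$-Lipschitz on intervals where $k\notin I(\eta)$. The total variation of $q$ on $(a,b)$ is at most $C$.
\end{lemma}

\begin{proof}
We combine \eqref{expand} with \eqref{opt} and let $\ep\to0$. For the first claim take $\delta\eta=0$ and $\delta l=\pm\ep\varphi l_ie_i$, where $\varphi$ is a test function. For the second take $\delta\eta=\pm\ep\varphi e_k$ and $\delta l=0$.

For the third, let $\varphi\in C_c^1((a,b);\R^n)$, and solve \eqref{pert} with $G=\Gamma(\eta)$ and $w=\ep\dot\varphi$. Then $\zeta=\ep\dot\varphi$ and $\|\delta Y\|_\infty\le C\ep\|\varphi\|_\infty$. Integration by parts gives the same bound for $\|\delta\eta\|_\infty$ and for $|\int g(\eta)\cdot\delta l\,ds|$. Hence $\int q\cdot\dot\varphi\,ds\ge-C\|\varphi\|_\infty$.
\end{proof}

It follows that $q,v,c$ have one-sided limits $q^\pm,v^\pm,c^\pm$. We use their right-continuous versions. The jump $\mu(s):=q^+(s)-q^-(s)$ is supported in $I(\eta(s))$, and $K(\eta,q^\pm)=E$. We will often use the following consequence of strict convexity:
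\begin{equation}\label{conv}
D_qK(z,q)\cdot(q'-q)<0\qquad\text{if }q'\ne q\text{ and }K(z,q')=K(z,q).
\end{equation}
In particular, $v^-\cdot\mu<0<v^+\cdot\mu$ whenever $\mu\ne0$.

\begin{lemma}\label{lem:side}
Fix $s\in(a,b)$, and set $z:=\eta(s)$, $I:=I(z)$ and $R:=R(z)$. The following hold at time $s$.
\begin{itemize}
\item[(i)] There is $l^-\in[0,\infty)^I$ with $v_I^-+Rl^-\le0$.
\item[(ii)] There is $l^+\in[0,\infty)^I$ such that $\xi:=v_I^++Rl^+\ge0$ and $\xi_il_i^+=c_i^+l_i^+=0$ for $i\in I$. Moreover, as $\tau\downarrow0$,
\[
\eta_I(s+\tau)=\tau\xi+o(\tau),\qquad\int_s^{s+\tau}l_I=\tau l^++o(\tau).
\]
\item[(iii)] $c_I^-\ge0$.
\item[(iv)] If $l_k=0$ almost everywhere in a left neighborhood of $s$, then $\mu_k\le0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The mean of $\dot\eta_I$ over $(s-\tau,s)$ is nonpositive. Take for $l^-$ a limit point of the means of $l_I$.

(ii) By uniqueness and scaling, the Skorokhod problem with matrix $R$ and input $\tau\mapsto\tau v_I^+$ has a solution of the form $(\tau\xi,l^+)$. The pair $(\eta_I,l_I)(s+\cdot)$ solves the same problem with input $\tau v_I^++o(\tau)$. The expansions follow from Lemma \ref{lem:SP}. If $c_i^+\ne0$, then $l_i=0$ just after $s$, so $l_i^+=0$.

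(iii) Let $k\in I$. Solve \eqref{pert} on $[s-\tau,s]$ with $G=\Gamma(z)$ and $w=-\ep\Gamma_k(z)$. Adding $\ep e_k$ to $l$ would cancel $w$, so the last part of Lemma \ref{lem:SP} gives $\delta Y(s)\le\ep\tau e_k$. On the other hand,
\[
R\big(\delta Y(s)-\ep\tau e_k\big)=\tilde\eta_I(s)\ge0,
\]
and $R^{-1}\ge0$. Hence $\delta Y(s)=\ep\tau e_k$ and $\delta\eta(s)=0$. We also have $\zeta=w+O(\tau)$ and $\delta\eta=O(\tau)$. Dividing \eqref{expand} by $\tau$ and letting $\tau\to0$, we get $0\le\ep c_k^-+C\ep^2$ for all small $\ep>0$.

(iv) We may assume $k\in I$. Take $G=\Gamma(z)$, with $w=\ep e_k$ on $(s-\tau,s)$ and $w=-\ep e_k$ on $(s,s+\tau)$. On the first interval $\delta l=0$, because $l_k=0$ there. The input has increased, so $d:=\delta Y(s+\tau)\le0$.

Let $S:=\{i\mid l_i^+>0\}$. For $j\notin S$ we have $|d_j|\le\int_s^{s+\tau}l_j=o(\tau)$. On $S$ we have $(Rd)_S\ge-\eta_S(s+\tau)=o(\tau)$. Since $R_{SS}^{-1}\ge0$, it follows that $d=o(\tau)$. Hence $\delta\eta(s+\tau)=\Gamma(z)d=o(\tau)$. Now \eqref{expand} and \eqref{opt} give $0\le-\ep\mu_k+C\ep^2$.
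\end{proof}

\begin{proof}[Proof of Proposition {\rm\ref{prop:sbv}}]
It suffices to treat $q$ on $(a,b)$. Discard the jump times, and the times $s$ that are isolated from the right in $\{s'\mid I(\eta(s'))=I(\eta(s))\}$. These form a countable set. At each remaining time, $\xi=0$ in Lemma \ref{lem:side}(ii). Divide the remaining times into finitely many classes according to the sets $I$ and $S=\{i\mid l_i^+>0\}$.

Let $s,s'$ lie in the same class, with $\tau:=|s'-s|$ so small that $I(\eta)\subset I$ between them. Write $\Delta$ for differences between the two times. Lemmas \ref{lem:bv} and \ref{lem:side}(ii) give
\[
\Delta q_k=O(\tau)\ \ (k\notin I),\qquad\Delta v_I+R\Delta l^+=O(\tau),\qquad(R^T\Delta q_I)_S=O(\tau).
\]
Moreover, $\Delta l^+$ is supported in $S$, and $|\Delta v|+|\Delta l^+|\le C(|\Delta q|+\tau)$. By uniform convexity,
\begin{align*}
C^{-1}|\Delta q|^2&\le\Delta q\cdot\Delta v+C\tau|\Delta q|\\
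&\le-R^T\Delta q_I\cdot\Delta l^++C\tau(|\Delta q|+\tau)\le C\tau(|\Delta q|+\tau).
\end{align*}
Thus $|\Delta q|\le C\tau$. Each class has only countably many isolated points, so
\[
\liminf_{s'\to s}\frac{|q(s')-q(s)|}{|s'-s|}\le C
\]
outside a countable set. By de la Vall\'ee Poussin's theorem \cite[Chapter IV, \S9]{S}, the continuous singular part of the derivative of a real function of bounded variation is carried by the points where the pointwise derivative is $\pm\infty$. This part therefore vanishes for each $q_k$, and $|\dot q|\le C$ almost everywhere. The bound on the jumps is contained in Lemma \ref{lem:bv}.
\end{proof}

\section{Fractional semiconcavity}\label{sec:frac}

In this section we assume (A1)--(A5) and prove Theorem \ref{thm:main}.

Condition (A4) is used in the following form. Let $\hat q(x,q):=q+\lambda e_1$, where $\lambda\ge0$ is the largest number with $K(x,q+\lambda e_1)=K(x,q)$. Then $K_1(x,\hat q)\ge0$, and $\hat q=q$ if $K_1(x,q)\ge0$. The number $\lambda$ is the positive part of the zero of
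\[
\lambda\mapsto\int_0^1K_1(x,q+\theta\lambda e_1)\,d\theta.
\]
This function has derivative at least $1/C$, so $\hat q$ is Lipschitz continuous in $(x,q)$ for bounded $q$. If $I(z)=\{1,2\}$, then \eqref{E} gives
\begin{equation}\label{mirror}
K_2(z,\hat q(z,q))\le K_2(z,q)+R_{21}(z)\,(K_1(z,q))_-.
\end{equation}

\begin{lemma}\label{lem:sign}
Along a minimizer, every jump satisfies $\mu\ge0$.
\end{lemma}

\begin{proof}
We use the notation of Lemma \ref{lem:side}, write $R=\Id-P$, and restrict $\mu,v^\pm,c^\pm$ to $I$. Note that $c^+=c^--R^T\mu$. Suppose that $\mu$ has a negative component. If $|I|=1$, then $v^-\le0$ by Lemma \ref{lem:side}(i), which contradicts $v^-\cdot\mu<0$.

Let $|I|\ge2$. Let $\rho$ be the fixed point of the map $\rho\mapsto\max\{-\mu,P^T\rho\}$, which is a contraction in a weighted maximum norm. Then
\[
R^T\rho\ge0,\qquad\rho\ge0,\qquad\rho\ne0,\qquad\alpha:=\mu+\rho\ge0.
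\]
Suppose that $(R^T\rho)_k>0$. Then $\rho_k=-\mu_k>0$ and $\alpha_k=0$, so $(R^T\alpha)_k\le0$. Lemma \ref{lem:side}(iii) gives $c_k^+=c_k^--(R^T\alpha)_k+(R^T\rho)_k>0$. We have shown that
\begin{equation}\label{compl}
(R^T\rho)_k>0\quad\Longrightarrow\quad\mu_k<0,\quad\alpha_k=0,\quad l_k^+=0.
\end{equation}
Since $\rho\ne0$, at least one such index $k$ exists.

\emph{The case $|I|\ge3$.} Let $A$ be the $I\times I$ block of $\int_0^1D^2_{qq}K(z,q^-+\theta\mu)\,d\theta$, so that $v^+-v^-=A\alpha-A\rho$. By \eqref{V}, $A\alpha\le R\lambda$, where $\lambda_i:=A_{ii}\alpha_i$. Therefore
\[
0\le(v^++Rl^+)-(v^-+Rl^-)\le R(\lambda+l^+-l^-)-A\rho.
\]
Take the scalar product with $\rho$. We have $R^T\rho\cdot(\lambda+l^+)=0$ by \eqref{compl}, and $R^T\rho\cdot l^-\ge0$. Thus $A\rho\cdot\rho\le0$, which is impossible.

\emph{The case $I=\{1,2\}$.} By \eqref{compl} we may assume that $\mu_2<0$ and $l_2^+=0$. If $l_1^+>0$, then $\xi_1=c_1^+=0$, and
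\[
v^+\cdot\mu=\xi_2\mu_2-l_1^+(R^T\mu)_1=\xi_2\mu_2-l_1^+c_1^-\le0,
\]
contrary to \eqref{conv}. Hence $l^+=0$ and $v^+\ge0$.

Put $\hat q:=\hat q(z,q^-)$ and $\hat v:=D_qK(z,\hat q)$. Multiplying the inequality of Lemma \ref{lem:side}(i) by the row $(P_{21},1)$ gives $v_2^-+P_{21}v_1^-\le0$. Together with \eqref{mirror}, this yields $\hat v_2\le0\le\hat v_1$. The vector $d:=q^+-\hat q$ is supported in $\{1,2\}$, and $d_2=\mu_2<0$. By \eqref{conv} we have $v^+\cdot d>0$, so $d_1>0$. But then $\hat v\cdot d\ge0$, again contrary to \eqref{conv}.
\end{proof}

Fix a minimizer for $u(x,t)$ and a small $r>0$ with $2r<\min\{t,T_0\}$. Let
\[
M:=\{i\le m\mid x_i\le(2C_0+1)r\},
\]
and let $z$ be obtained from $x$ by setting the coordinates in $M$ equal to zero. Then $I(z)=M$. On $[0,2r]$ we have $|\eta-z|\le Cr$, and $\eta_i>r$ for the faces $i\notin M$. Write $R:=R(z)=\Id-P$.

The next lemma says that, up to an error of order $r$, reflection at the cheap faces suffices to keep the velocity pointing into the domain.

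\begin{lemma}\label{lem:barrier}
There is a constant $C_1$ with the following property. Let $s\in(0,r)$ and $J(s):=\{i\in M\mid c_i(s)\le C_1r\}$. Then some $\bar l\in[0,\infty)^M$, supported in $J(s)$, satisfies
\[
v_k(s)+(R\bar l)_k\ge-Cr\qquad\text{for all }k\in M\text{ with }\eta_k(s)\le r^2.
\]
\end{lemma}

\begin{proof}
For $s'\in[s,2r]$ let $\alpha(s')$ be the sum of the jumps of $q$ in $(s,s']$. By Lemma \ref{lem:sign} and Proposition \ref{prop:sbv}, $\alpha$ is nonnegative, nondecreasing and supported in $M$, and
\[
q(s')=q(s)+\alpha(s')+O(r).
\]
Since $P\ge0$, it follows that $c_k(s')\ge c_k(s)-\alpha_k(s')-C_1r$ for $k\in M$, with a suitable $C_1$.

Let $k\in M\setminus J(s)$. As long as $\alpha_k=0$, we have $c_k>0$ and hence $l_k=0$. By Lemma \ref{lem:side}(iv), $q_k$ cannot jump at the end of such a time interval. By right continuity, $c_k$ then stays positive slightly longer, and Lemma \ref{lem:side}(iv) excludes jumps there too. Thus both $\alpha$ and $l$ are supported in $J(s)$ throughout $[s,2r]$.

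Suppose first that $|M|\ne2$ or $J(s)=\emptyset$. Then
\[
\big(D_qK(z,q(s)+\alpha(s'))-D_qK(z,q(s))\big)_M\le R\lambda(s'),
\]
where $\lambda_i:=\alpha_i\int_0^1K_{ii}(z,q(s)+\theta\alpha)\,d\theta$. This follows from \eqref{V} if $|M|\ge3$, and is immediate otherwise. Hence
\[
\dot\eta_k(s')\le v_k(s)+\big(R(\lambda+l)(s')\big)_k+Cr\qquad(k\in M).
\]
Let $\bar l$ be the mean of $\lambda+l$ over $[s,s+r]$. The mean of $\dot\eta_k$ is at least $-\eta_k(s)/r$, and the claim follows.

Now let $M=\{1,2\}$. If $J(s)=M$, take $\bar l=|v(s)|R^{-1}\mathbf1$. There remains the case $J(s)=\{1\}$, up to relabeling. All jumps in $(s,2r]$ are then parallel to $e_1$ and preserve $K$. The function $\hat q(\eta,q)$ therefore has no jumps, and by Proposition \ref{prop:sbv} it is $C$-Lipschitz.

Let $s^*$ be the first time in $[s,s+r]$ at which $v_1\ge0$, and put $s^*:=s+r$ if there is none. Any jump has $v_1^+>0$, so $v=v(s)+O(r)$ on $[s,s^*)$. If $s^*<s+r$, then $q=\hat q(\eta,q)$ at time $s^*$. Afterwards $q_1$ decreases by at most $Cr$ and never exceeds $\hat q_1(\eta,q)$. Hence $q=\hat q(z,q(s))+O(r)$ on $(s^*,s+r)$.

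Let $\lambda$ equal $0$ before $s^*$ and $(v_1(s))_-$ after $s^*$. By \eqref{mirror},
\[
\dot\eta_2\le v_2(s)+R_{21}(\lambda+l_1)+Cr\qquad\text{on }[s,s+r].
\]
Let $\bar l_1$ be the mean of $\lambda+l_1$, and let $\bar l_2:=0$. Averaging proves the claim for $k=2$. For $k=1$, note that $v_1(s)+\lambda\ge0$ after $s^*$. Therefore
\[
r\big(v_1(s)+\bar l_1\big)\ge\int_s^{s^*}\big(v_1(s)+l_1(s')\big)\,ds'\ge-\eta_1(s)-Cr^2.\qedhere
\]
\end{proof}

We next construct the competitor. The bound on $\delta l$ below is a version of the $W^{1,1}$ Lipschitz continuity of Skorokhod maps; compare \cite{KV}.

\begin{lemma}\label{lem:comp}
There is $\theta\in(0,1)$ with the following property. Suppose that $|h|\le\theta r^2$ and $(x+h)_M\ge0$. Then there is an admissible pair on $[0,r]$ which solves \eqref{pert} with $G=\Gamma(z)$ and satisfies
\[
\delta\eta(0)=h,\qquad|\delta\eta(s)|\le r(r-s),\qquad|w|\le r,\qquad\int_0^r|\delta l|\,ds\le Cr^2.
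\]
\end{lemma}

\begin{proof}
Use the feedback $w=-\delta\eta/(r-s)$. Lemma \ref{lem:SP} and Picard iteration give a solution on $[0,r)$. For $i\in M$, admissibility implies $\delta\eta_i\,\delta l_i\le0$. Also $\delta\dot\eta_i=0$ almost everywhere on $\{\delta\eta_i=0\}$. Hence, almost everywhere,
\[
\frac{d}{ds}|\delta\eta_i|+|\delta l_i|\le-\frac{|\delta\eta_i|}{r-s}+\sum_{j\in M}P_{ij}|\delta l_j|.
\]
Let $a:=(R^T)^{-1}\mathbf1\ge\mathbf1$, and put $\|y\|:=\sum_{i\in M}a_i|y_i|+\kappa\sum_{k\notin M}|y_k|$. For a small fixed $\kappa>0$, summation gives
\[
\frac{d}{ds}\|\delta\eta\|+\frac12\sum_{i\in M}|\delta l_i|\le-\frac{\|\delta\eta\|}{r-s}.
\]
Thus $\|\delta\eta(s)\|\le(1-s/r)\|h\|$ and $\int_0^r|\delta l|\,ds\le2\|h\|$. For small $\theta$ these are the stated bounds. They also show that no face outside $M$ is reached.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:main}}]
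Let $(\tilde\eta,\tilde l)$ be given by Lemma \ref{lem:comp}. For almost every $s$ and every $k\in\tilde I:=I(\tilde\eta(s))$, we have $\eta_k(s)\le r^2$ and
\[
0=\dot{\tilde\eta}_k=v_k+(R\tilde l)_k+O(r).
\]
Lemma \ref{lem:barrier} gives $(R(\bar l-\tilde l))_k\ge-Cr$ for $k\in\tilde I$. Outside $\tilde I$ we have $\bar l-\tilde l=\bar l\ge0$, and the off-diagonal entries of $R$ are nonpositive. Hence $R_{\tilde I\tilde I}(\bar l-\tilde l)_{\tilde I}\ge-Cr\mathbf1$. Applying the nonnegative inverse, we obtain $\tilde l\le\bar l+Cr\mathbf1$. In particular,
\[
\tilde l_k(s)\le Cr\qquad\text{for }k\notin J(s).
\]

Let $l^*$ be obtained from $\tilde l$ by setting these components equal to zero. The pair $(\tilde\eta,l^*)$ is admissible, and for this pair
\[
\zeta=w+(\Gamma(z)-\Gamma(\eta))(\tilde l-l)+\Gamma(\eta)(\tilde l-l^*)=O(r).
\]
Since $c_il_i=0$, we have $\tilde l_i=|\tilde l_i-l_i|$ wherever $c_i>0$. Therefore
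\[
\int_0^rc\cdot(l^*-l)\,ds=\int_0^r\sum_{i\in J(s)}c_i\tilde l_i\,ds\le Cr\int_0^r|\tilde l-l|\,ds\le Cr^3.
\]
At a jump of $q_i$ we have $\eta_i=0$, so $\delta\eta_i\ge0$. Integration by parts, Proposition \ref{prop:sbv} and Lemma \ref{lem:sign} give
\[
\int_0^rq\cdot\delta\dot\eta\,ds=-q(0)\cdot h-\int_{(0,r)}\delta\eta\cdot dq\le-q(0)\cdot h+Cr^3.
\]
Inserting these bounds in \eqref{expand}, we get
\[
\cA(\tilde\eta,l^*)-\cA(\eta,l)\le-q(0)\cdot h+Cr^3.
\]

Let $|\sigma|\le r^2$, and run the competitor in time $r+\sigma$ by a linear change of time. Its control is $v+O(r)$, so its energy is $E+O(r)$. By the computation in Lemma \ref{lem:basic}, its action changes by $-E\sigma+O(r|\sigma|+\sigma^2/r)$. It ends at $\eta(r)$, so dynamic programming gives
\[
u(x+h,t+\sigma)\le u(x,t)-q(0)\cdot h-E\sigma+Cr^3.
\]
Choose $r^2=(|h|+|\sigma|)/\theta$ and return to the original coordinates. Since $\Phi$ is $C^2$,
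\begin{equation}\label{super}
u(x+h,t+\sigma)\le u(x,t)+p(0)\cdot h-E\sigma+C(|h|+|\sigma|)^{3/2}
\end{equation}
whenever $x,x+h\in\ol\Omega$, $t\ge\ep$, and $|h|+|\sigma|$ is below a threshold depending on $\ep$ and the data. Adding \eqref{super} for $(h,\sigma)$ and $(-h,-\sigma)$ proves the theorem for small increments. For the other increments it follows from the Lipschitz continuity of $u$.
\end{proof}

\begin{remark}\label{rmk:local}
Estimate \eqref{super} also identifies $(p(0),-E)$ as a supergradient of $u$, for every minimizer and up to the corners. Its proof uses {\rm(A4)} and {\rm(A5)} only within distance $Cr$ of $x$.
\end{remark}

\section{Semiconcavity in domains without vertices}\label{sec:edge}

Without (A4), the proof of Lemma \ref{lem:sign} breaks down at an edge. We argue instead by showing that every blow-up of $u$ is concave.

\begin{proof}[Proof of Theorem {\rm\ref{thm:edge}}]
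\emph{Step 1: blow-up.} Suppose that the theorem fails. Then there are $(x^j,t^j)$ with $t^j\ge\ep$, and increments of size $\rho_j\to0$, for which the left-hand side of \eqref{sc} is at least $\rho_j/C$. By Remark \ref{rmk:local}, we may assume that $x^j$ converges to an edge point, which we take as the origin of a chart.

Along a subsequence, $x_i^j/\rho_j$ is bounded for $i$ in some set $M\subset\{1,2\}$, and tends to infinity for $i\in\{1,2\}\setminus M$. Let $z^j$ be $x^j$ with its coordinates in $M$ set to zero. A subsequence of
\[
\rho_j^{-1}\big(u(z^j+\rho_jy,\,t^j+\rho_j\tau)-u(z^j,t^j)\big)
\]
converges locally uniformly to a Lipschitz function $U$ on $Q\times\R$, where $Q:=\{y_M\ge0\}$. The chart displaces midpoints by $O(\rho_j^2)$, so $U$ is not concave.

Freeze all coefficients at the origin. Passing to the limit in the dynamic programming principle gives
\begin{equation}\label{dpp}
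U(\eta(0),\tau)\le\cA(\eta,l)+U(\eta(T),\tau-T)
\end{equation}
for every admissible pair in $Q$ on $[0,T]$. Fix $(y,\tau)$ with $y$ in the interior of $Q$. By lower semicontinuity, a limit of rescaled minimizers is a pair $(\eta,l)$ on $[0,\infty)$ that starts at $y$ and gives equality in \eqref{dpp} for all $T$.

The arguments of Section \ref{sec:reg} apply to this pair. They apply with the same constants to all its dilations $\eta(\lambda s)/\lambda$. Letting $\lambda\to\infty$, we see that $q$ is a pure jump function of finite total variation on $(0,\infty)$. Its components outside $M$ are constant, and $K(q)=E$.

\emph{Step 2: the trajectory is a polygon until it meets the edge.} Let $s_e\in(0,\infty]$ be the first time at which $\eta$ lies on two faces of $Q$. A jump before $s_e$ has the form $\mu_ie_i$, and $\mu_i>0$ as in the case $|I|=1$ of Lemma \ref{lem:sign}. By Lemma \ref{lem:side}(iv) and $c_il_i=0$, we have $c_i^-=0$. Together with the constant components, this confines $q^-$ to a fixed line or point. That set meets $\{K=E\}$ at most twice, and $q^-$ determines $\mu_i$.

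Only finitely many jump sizes are therefore possible, and so there are finitely many jumps before $s_e$. Between jumps $v$ is constant. Hence $\eta|_{[0,s_e)}$ is a polygon with finitely many sides, and $\dot\eta$, $l$, $q$ and $I(\eta)$ are constant on each open side. The running cost is $q\cdot\dot\eta-E$, because $c\cdot l=0$.

\emph{Step 3: perturbation of the polygon.} Start from $(y+h,\tau+\sigma)$ with $h$ small, and use the same values of $(\dot\eta,l)$ in the same order. If a side ends by reaching exactly one new face, adjust its duration so that the new side also ends on that face. Keep the other durations. The new polygon is admissible for small $h$.

At corresponding break points, let $d$ be the difference of positions and $\theta$ the difference of remaining times. Then $d_i=0$ for $i\in I(\eta)$. Prolonging a side by $\delta$ adds $\delta(q\cdot\dot\eta-E)$ to the action, $\delta\dot\eta$ to $d$, and $-\delta$ to $\theta$. At a jump, $\mu\cdot d=0$. Hence at every break point
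\begin{equation}\label{book}
(\text{difference of actions})-q\cdot d-E\theta=-q(0)\cdot h-E\sigma.
\end{equation}

One case is not yet covered: the last side may run from the interior directly to the edge. Then $v_M^-<0$ at time $s_e$, and $\mu\le0$ by Lemma \ref{lem:side}(iv). So $\mu=0$ by \eqref{conv}. Lemma \ref{lem:side}(ii) now gives $l^+\ge-R^{-1}v_M>0$, whence $c_1=c_2=0$ on this side. For the new last side, solve the Skorokhod problem with the constant control $v$. Since $v_M<0$ and $P\ge0$, the solution reaches the edge in finite time. Its running cost is $q\cdot\dot{\tilde\eta}-E$, so \eqref{book} still holds.

\emph{Step 4: removal of the remaining difference.} Let $s_1:=s_e$ if $s_e<\infty$. Otherwise let $s_1$ be the initial time of the unbounded side. Consider $(d,\theta)$ at $s_1$. In the first case $d_M=0$. In the second, $q$ is constant and $\dot\eta_M\ge0$ after $s_1$. In both cases $q\cdot d$ is constant after $s_1$, and for small $h$ the pair
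\[
\Big(\eta(s)+\Big(1-\frac{s-s_1}{T}\Big)d,\ l(s)\Big),\qquad s_1\le s\le s_1+T,
\]
is admissible for every $T>0$. Run it in time $T+\theta$. The coefficients are now constant, so the term $C|\delta\eta|$ is absent from \eqref{expand}. The additional action is therefore at most $-q\cdot d-E\theta+O(1/T)$.

Combining this with \eqref{book} and \eqref{dpp}, and letting $T\to\infty$, we obtain
\[
U(y+h,\tau+\sigma)\le U(y,\tau)-q(0)\cdot h-E\sigma
\]
for all small $(h,\sigma)$. A continuous function that is locally touched from above by an affine function at every interior point of a convex set is concave. This contradicts Step 1.
\end{proof}

\section{Examples of non-semiconcave solutions}\label{sec:ex}

It is enough to disprove semiconcavity in a chart. Indeed, take two points of the orthant at distance $\rho$, together with their midpoint. Their preimages lie within $C\rho^2$ of a triple $x,x\pm h\in\ol\Omega$, obtained by a shift in a fixed inward direction. Since $u$ is Lipschitz, the two second differences agree up to $O(\rho^2)$.

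We specify the data only near the origin and extend them as in (A2). By Lemma \ref{lem:basic}, minimizers that start near the origin stay in that region if $t$ is small.

We also need local classical solutions. Given $q^0$ with $D_qK(0,q^0)\ne0$, put $E:=K(0,q^0)$. The method of characteristics, applied in the original coordinates, gives a $C^2$ solution of $K(x,-D\phi)=E$ near $0$ with $-D\phi(0)=q^0$. Set $V:=D_qK(x,-D\phi)$ and $c^\phi:=g+\Gamma^TD\phi$. Every admissible pair near $0$ on $[a,b]$ satisfies
\begin{equation}\label{calib}
\cA(\eta,l)+\phi(\eta(b))=\phi(\eta(a))-E(b-a)+\int_a^b\big(B+c^\phi(\eta)\cdot l\big)\,ds.
\end{equation}
Here $B:=\cL(\eta,v)+D\phi(\eta)\cdot v+E$ is bounded above and below by positive multiples of $|v-V(\eta)|^2$.

\subsection{Case 1: (A3) fails}

We prove Theorem \ref{thm:sharp}(i). By continuity and the independence of the normals, (A3) fails at an edge point. We take this point as the origin, with $R_{21}(0)>0$. Choose $q^0$ so that, at the origin,
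\[
V_1<0,\qquad V_2<0<V_2-R_{21}V_1.
\]
Near $0$, take $u_0=\phi$ and choose $g$ so that $c^\phi=(0,1)$. Fix a small $t>0$. By \eqref{calib},
\[
W(x):=u(x,t)-\phi(x)+Et=\min\int_0^t(B+l_2)\,ds\ge0.
\]

Suppose that $x$ is near $0$ and $x_2\ge\Lambda x_1$, where $\Lambda$ is a large constant. The flow of $V$ then reaches the first face before it can cross the second. From there we slide along the first face with $v=V$ and $l_1=-V_1$, which gives $\dot\eta_2>0$. Hence $W(x)=0$.

Now take $x=\rho e_1$ and $\tau:=\rho/C_0$. A minimizer has $l_1=0$ on $[0,\tau)$, so
\[
0\le\eta_2(\tau)\le-\frac{\tau}{C}+\int_0^\tau\big(|v-V(\eta)|+l_2\big)\,ds.
\]
By Young's inequality, $W(\rho e_1)\ge\rho/C$. However, $W$ vanishes at $\Lambda\rho e_2$ and at the midpoint of $\rho e_1$ and $\Lambda\rho e_2$. The corresponding second difference of $u(\cdot,t)$ is at least $\rho/C-C\rho^2$. Thus $u$ is not semiconcave.

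\subsection{Case 2: (A3) holds and three faces meet}

We prove Theorem \ref{thm:sharp}(ii). Let $\Omega=(0,1)^3$, $\gamma_i=\nu_i$, and
\[
H(p)=\tfrac12Ap\cdot p:=\tfrac12|p|^2+\tfrac12(p_1+p_2+p_3)^2.
\]
Near the origin we have $K=H$ and $\Gamma=\Id$. Put $q^*:=(4,-1,-1)$, so that $Aq^*=(6,1,1)$ and $H(q^*)=11$. Take $u_0(x)=-q^*\cdot x$, and $g=(-4,2,2)$ on the three faces through $0$.

Let $\mathcal C$ be a short closed arc around $-q^*$ of the ellipse $\{q_1=-4,\ H(q)=11\}$. We choose it so that $Aq<0$ and $0<q_2,q_3<2$ on $\mathcal C$.

Fix a small $t>0$, a point $x\in F_1$ near $0$, and $q\in\mathcal C$. Let $y$ be the last point of a minimizer on $F_1$. Before $y$ the running cost is at least $q\cdot\dot\eta-11$, because $g\ge q$. After $y$ it is at least $q^*\cdot\dot\eta-11$, because $g_j\ge q_j^*$ for $j=2,3$. Hence
\[
u(x,t)+11t\ge-q\cdot x+(q-q^*)\cdot y\ge-q\cdot x.
\]
Equality holds at $x=-\tau(0,(Aq)_2,(Aq)_3)$ for small $\tau>0$. To see this, slide to the origin with $v=Aq$ and $l_1=-(Aq)_1$, and then leave with velocity $Aq^*$.

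These points fill a sector of $F_1$ near its apex $0$. On that sector,
\[
u(x,t)+11t=\max_{q\in\mathcal C}(-q\cdot x).
\]
The right-hand side is convex, positively homogeneous of degree one, and not linear there. Thus $u$ is not semiconcave.

\section{Optimality of the edge condition}\label{sec:opt}

It remains to prove Theorem \ref{thm:sharp}(iii). The example rests on trajectories that creep along one face into the edge and leave from there.

Suppose that (A3) holds and that \eqref{E} fails at $z=0$, for $(i,j)=(1,2)$, $q=q^-$ and some $\lambda>0$. Write $R(0)=\Id-P$. Adding $b\cdot p$ to $H$ adds an arbitrary linear function to $K(0,\cdot)$, and changes neither side of \eqref{E}. With $v^-:=D_qK(0,q^-)$, we may therefore arrange that
\[
K(0,q^-+\lambda e_1)=K(0,q^-)=:E,\qquad v_2^-+P_{21}v_1^-=0.
\]
Then $v_1^-<0<K_1(0,q^-+\lambda e_1)$, and the failure of \eqref{E} means that $K_2(0,q^-+\lambda e_1)>0$. Move slightly from $q^-+\lambda e_1$ along the level curve of $K(0,\cdot)$ in the first two variables. We find $q^+$ with
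\begin{gather*}
K(0,q^+)=E,\qquad q_2^+<q_2^-,\qquad q_k^+=q_k^-\quad(k\ge3),\\
K_1(0,q^+)>0,\qquad K_2(0,q^+)>0.
\end{gather*}

Let $\phi$ and $V$ be as in Section \ref{sec:ex} with $q^0=q^+$. Let $X$ be the integral curve of $V$ with $X(0)=0$. Near $0$, take $g_1:=\Gamma_1(0)\cdot q^-$. Take for $g_2$ a constant so large that $g_2-\Gamma_2\cdot q^-\ge1$ and $c_2^\phi\ge1$. For a small $t>0$ to be fixed, set
\[
u_0(x):=\phi(x)+|x-X(t)|.
\]
The Lipschitz bounds of these data do not depend on $t$. We claim that
\[
D(\rho):=u(\rho e_2,t)-\phi(0)+Et+q_2^-\rho
\]
satisfies
\begin{equation}\label{43}
C^{-1}\rho^{4/3}\le D(\rho)\le Ct^{-1}\rho^{4/3}\qquad\text{for small }\rho>0.
\end{equation}

\emph{The lower bound.} Let $\tau$ be the last time at which a minimizer lies on the first face, and put $y:=\eta(\tau)$. Define
\begin{align*}
D_1&:=\int_0^\tau\big(|v-v^-|^2+l_2\big)\,ds,\\
D_2&:=\int_\tau^t\big(|v-V(\eta)|^2+l_2\big)\,ds+|\eta(t)-X(t)|.
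\end{align*}
On $[0,\tau]$ we have $|\eta|\le C(\tau+\rho)$. Freezing the coefficients at $0$ shows that the action on this interval is at least
\[
q^-\cdot(y-\rho e_2)-E\tau+D_1/C-C\tau(\tau+\rho).
\]
By \eqref{calib}, the remaining cost is at least $\phi(y)-E(t-\tau)+D_2/C$. We have $\phi(y)\ge\phi(0)-q^+\cdot y-C|y|^2$. Since $y_1=0$, we also have $(q^--q^+)\cdot y=(q_2^--q_2^+)y_2$. Altogether,
\[
S:=D_1+D_2+y_2\le CD(\rho)+C(\tau^2+\rho^2).
\]
Gronwall's inequality, applied backwards from time $t$, gives
\[
\tau/C\le X_1(\tau)\le|X(\tau)-y|\le C\big(\sqrt{tD_2}+D_2\big).
\]
As $\tau\le t$, it follows that $\tau^2\le CtD_2$. For small $t$ we can absorb the term $C\tau^2$, and we obtain $\tau^2\le S\le CD(\rho)+C\rho^2$.

Next, the relation $v_2^-+P_{21}v_1^-=0$ implies that, on $[0,\tau]$,
\[
\frac{d}{ds}(\eta_2+P_{21}\eta_1)\ge-C|v-v^-|-C(\tau+\rho).
\]
Integration gives $\rho\le y_2+C\sqrt{\tau D_1}+C\tau(\tau+\rho)$. For small $t$ this yields $\rho\le C(S+S^{3/4})$. We now fix such a $t$. The lower bound in \eqref{43} follows.

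\emph{The upper bound.} Let $\tau:=\rho^{2/3}$. On $[0,\tau]$, slide along the first face with $l_1=-v_1^-$ and constant velocity
\[
v^-+l_1\Gamma_1(0)-\frac{\rho}{\tau}e_2.
\]
This path ends at a point $y$ of the edge with $|y|\le C\tau$. Its action is at most
\[
q^-\cdot(y-\rho e_2)-E\tau+C\rho^2/\tau+C\tau^2.
\]
On $[\tau,t]$, follow $X(s)+\frac{t-s}{t-\tau}(y-X(\tau))$ with $l=0$. For small $\rho$ its first two coordinates increase, so it is admissible. Along it, $\int B\,ds\le C\tau^2/t$. Since $(q^--q^+)\cdot y=0$, formula \eqref{calib} gives the upper bound in \eqref{43}.

Finally, suppose that $u$ is semiconcave with a power $\beta>4/3$. We may assume $\beta\le2$. By continuity $D(0)=0$, so $D(2\rho)\le2D(\rho)+C\rho^\beta$. Iteration gives
\[
D(\rho)\le2^kD(2^{-k}\rho)+C\rho^\beta\qquad\text{for all }k\ge1.
\]
By the upper bound in \eqref{43}, the first term tends to zero as $k\to\infty$. Hence $D(\rho)\le C\rho^\beta$, which contradicts the lower bound. This completes the proof of Theorem \ref{thm:sharp}.

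\end{document}
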